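# Few-Body Downfolding to Any Order with a Regularized Double Unitary Coupled-Cluster Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second-quantized simulations of molecules use one qubit per spin orbital, and the Coulomb cusps limit the energy error with $M$ spin orbitals to order $1/M$. Double unitary coupled-cluster (DUCC) downfolding moves the missing correlation into an effective Hamiltonian, but its accuracy has been judged numerically. We regularize the DUCC generator and prove that the commutator expansion then removes the basis-set error to any order. For Coulomb electrons in a periodic cell, an explicit Hermitian Hamiltonian with at most $k$-body terms on $M$ plane waves reproduces each complete-basis level with error $M^{-k}$, up to logarithms. Three-body terms therefore give $M^{-3}$. We also prove an error bound for general orbital bases that requires no spectral gap and is independent of the number of external orbitals. With terms of logarithmic rank, it reduces the number of qubits needed for precision $\epsilon$ from order $1/\epsilon$ to a power of $\log(1/\epsilon)$, with polynomial dependence on system size.

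## I. Introduction

Quantum computers are expected to be most useful in chemistry when a molecule is strongly correlated. Strong correlation usually involves few orbitals, but quantitative energies also require the dynamical correlation carried by many high-lying ones, and this contribution converges slowly. With $M$ plane waves, the ground-state energy error is $O(M^{-1})$, as recently proved for interacting electrons [1]. This order is already attained by a single electron near a nucleus [2]. Each additional digit of accuracy thus costs about ten times as many qubits.

Downfolding replaces the discarded orbitals by modified interactions among the active ones. The double unitary coupled-cluster (DUCC) formalism [3] does so with a unitary transformation, and its Hermitian output can be passed to the variational quantum eigensolver (VQE) [4]. Metcalf, Bauman, Kowalski and de Jong [5] combined the two methods for H₂ and Li₂, using a second-order commutator expansion and two-body terms. They recovered much of the missing correlation, found the method less accurate when no energy gap isolates the active orbitals, and proposed longer expansions as a remedy. Later studies examined higher commutators, three- and four-body terms, and quantum hardware [6–8]. Their evidence is numerical, and the truncated energies carry no variational bound [7].

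Several other approaches address the same problem. Transcorrelation gives a non-Hermitian three-body Hamiltonian, for which a regularity argument predicts an error $M^{-5/3}$ [9]; see also Ref. [10] for a solvable model and Ref. [11] for Hermitian variants. Partial-wave analysis of explicitly correlated (R12) wave functions gives an error $l_{\max}^{-7}$, corresponding to $M^{-7/3}$ [12]. Rigorous bounds for the Schrieffer–Wolff transformation assume a gapped unperturbed problem [13], and the Feshbach–Schur analysis of Ref. [14] uses an energy-dependent operator. Hamiltonian truncation effective theory offers systematic power counting in field theory, without proofs of eigenvalue convergence [15]. We know of no earlier few-body effective Hamiltonians for the three-dimensional Coulomb problem with proved convergence of arbitrarily high order.

Here we construct such Hamiltonians. Theorem 1 bounds the error of a regularized DUCC expansion of any length in a general orbital basis. Theorem 2 shows that keeping terms up to rank $k$ gives an error $M^{-k}$, up to logarithms.

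Several ingredients are borrowed. Eliminating only large energy transfers is the idea of the similarity renormalization group [16]. Regularized denominators appear in its driven version, which has been used for downfolding [17]. Our commutator estimates follow the local-norm method of Refs. [13,18], and our bound on external occupations is in the spirit of Ref. [19]. The Fourier norm in Lemma 6 is the spectral Barron norm, used for Coulomb eigenfunctions in Ref. [20].

Section II introduces the Hamiltonian and the active-space VQE problem. Section III defines the regularized expansion and proves its error bound. Section IV derives the resource requirements in the complete-basis limit, with two technical estimates deferred to the Appendix.

## II. Molecular Hamiltonians for Quantum Simulation

Consider $N\ge2$ electrons and fixed nuclei of total charge $Z$,

$$H=-\frac12\sum_i\nabla_i^2-\sum_{i,A}\frac{Z_A}{|\mathbf x_i-\mathbf R_A|}+\sum_{i<j}\frac1{|\mathbf x_i-\mathbf x_j|}.\tag{1}$$

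We first project onto a finite *parent basis* of $B\ge 2N$ spin orbitals. Let $f$ be a one-electron operator that is diagonal in this basis, with orbital energies $0\le e_1\le\dots\le e_B$. Up to an additive constant,

$$H=F+V,\qquad F=\sum_if_i,\qquad V=\sum_iu_i+\sum_{i<j}v_{ij}.\tag{2}$$

The fermionic eigenvalues are $E_0\le E_1\le\cdots$. In Section III, the only property of the interaction that we use is

$$u^2\le\gamma_1^2f,\qquad v_{12}^2\le\gamma_2^2f_1 .\tag{3}$$

We set $g=\gamma_1+(N-1)\gamma_2$.

Hardy's inequality $|\mathbf x|^{-2}\le-4\nabla^2$ gives Eq. (3) with constants independent of $B$, because $(\Pi v\Pi)^2\le\Pi v^2\Pi$ for any projector $\Pi$. If $f$ is the kinetic energy plus one, we can take $\gamma_1=\sqrt8Z$ and $\gamma_2=\sqrt8$. Canonical Hartree–Fock orbitals are also allowed. The Fock operator shifted by $Z^2+1$ is at least $1-\nabla^2/4$. Hence $\gamma_2=4$, and $\gamma_1$ is the norm of the mean-field potential, which is at most $2\sum_{\rm occ}\|\nabla\varphi_i\|$.

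A *cluster* is a nonempty set $S$ of electrons, and $F_S=\sum_{i\in S}f_i$. A few-body operator is a sum $X=\sum_SX_S$, where $X_S$ acts on the electrons in $S$ as a permutation-invariant kernel $x_s$ that depends only on $s=|S|$. In second quantization,

$$X=\sum_s\frac1{s!}\sum_{p,q}\langle p_1\dots p_s|x_s|q_1\dots q_s\rangle\,a^\dagger_{p_1}\cdots a^\dagger_{p_s}a_{q_s}\cdots a_{q_1}.\tag{4}$$

We keep the decomposition into clusters as part of the data. The *rank* of $X$ is its largest cluster size, and its norm per electron is $\|X\|_*=\sum_{S\ni1}\|X_S\|$, so that $\|X\|\le N\|X\|_*$. In a commutator, $[X_S,Y_T]$ vanishes unless $S$ and $T$ overlap, and it is assigned to $S\cup T$. Summing separately over $1\in S$ and $1\in T$ gives

$$\|[X,Y]\|_*\le2(\operatorname{rank}X+\operatorname{rank}Y)\,\|X\|_*\|Y\|_*.\tag{5}$$

### A. Variational Quantum Eigensolver in an Active Space

The active space consists of the $M$ spin orbitals with $e_p\le\Lambda$, and the Jordan–Wigner mapping encodes it in $M$ qubits. Let $P$ project onto states in which every electron is active. The double unitary trial state is

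$$|\Psi(\vartheta)\rangle=e^{\sigma}U(\vartheta)|\phi\rangle,\tag{6}$$

where $|\phi\rangle$ is an active determinant, $U(\vartheta)$ is a parameterized circuit on the active space, and $\sigma$ is anti-Hermitian. Only $U(\vartheta)$ is executed on the quantum computer. The factor $e^\sigma$ is absorbed classically into an approximation $H_{\rm eff}$ to $Pe^{-\sigma}He^\sigma P$.

Two errors must be controlled: the truncation of the commutator expansion, and the weight of the transformed eigenstates outside the active space.

## III. Resource Reduction with Regularized DUCC

Fix an even $C^\infty$ function $0\le b\le1$ that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Choose integers $\nu\ge2$ and $m\ge1$, and put

$$\Delta=\frac{\Lambda}{4m},\qquad \zeta(E)=1-b\Big(\frac E{2\nu\Lambda}\Big).$$

Thus $\zeta=0$ on $[0,\nu\Lambda]$ and $\zeta=1$ above $2\nu\Lambda$. Let $I,J$ be products of orbitals on a cluster $S$, with $F_S$-eigenvalues $F_I,F_J$. The regularized denominator is the map

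$$(\mathcal DX_S)_{IJ}=-\frac{1-b\big((F_I-F_J)/\Delta\big)}{F_I-F_J}\,\big[1-\zeta(F_I)\zeta(F_J)\big]\,(X_S)_{IJ},\tag{7}$$

where the quotient is zero when $F_I=F_J$. Define $A_1=V$, $\sigma_r=\mathcal DA_r$ and, for $2\le r\le\nu-1$,

$$A_r=\sum_{l\ge1}\frac1{l!}\sum_{r_1+\dots+r_l=r-1}[\cdots[V,\sigma_{r_1}],\dots,\sigma_{r_l}]+\sum_{l\ge2}\frac1{l!}\sum_{r_1+\dots+r_l=r}[\cdots[F,\sigma_{r_1}],\dots,\sigma_{r_l}].\tag{8}$$

With $A=\sum_{r<\nu}A_r$ and $\sigma=\sum_{r<\nu}\sigma_r$, the downfolded Hamiltonian is

$$H_{\rm eff}=P\Big(F+\sum_S\chi_S\Big)P,\qquad(\chi_S)_{IJ}=b\Big(\frac{F_I-F_J}\Delta\Big)(A_S)_{IJ}.\tag{9}$$

The first correction, $A_2=[V,\sigma_1]+\frac12[[F,\sigma_1],\sigma_1]$, has the second-order form used in Ref. [5]. The generator is different: it selects excitations by the energy they transfer, including excitations within the active space. No denominator is smaller than $\Delta/2$, even when active and external orbitals are nearly degenerate.

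Since only overlapping clusters contribute, $A_r$ has rank at most $r+1$, and $H_{\rm eff}$ has rank at most $\nu$. Its kernels are obtained from $f,u,v$ by multiplying matrices of size at most $B^\nu$, in $B^{O(\nu)}$ arithmetic operations. No many-electron wave function is needed.

**Theorem 1.** *There is a constant $C_0$, depending only on $b$, with the following property. Assume Eq. (3) and set*

$$\theta=\frac{C_0\,m\,\nu^{3/2}g}{\sqrt\Lambda},\qquad\epsilon_1=N\Lambda\,\theta^\nu,\qquad\epsilon_2=N^{3/2}\Lambda\,2^{-m}.$$

*Suppose that $\theta\le1$, $e_{2N}\le\Lambda/16$ and $\epsilon_1+\epsilon_2\le\Lambda/16$. Then, for every level with $E_j\le E_0+\Lambda/8$, the corresponding eigenvalue of $H_{\rm eff}$ satisfies*

$$E_j-\epsilon_1\le E_j^{\rm eff}\le E_j+\epsilon_1+\epsilon_2.\tag{10}$$

*Moreover, every normalized active state $\psi$ satisfies*

$$\big|\langle\psi|H_{\rm eff}|\psi\rangle-\langle\psi|e^{-\sigma}He^\sigma|\psi\rangle\big|\le\epsilon_1.\tag{11}$$

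The bounds involve neither $B$ nor a spectral gap. By Eq. (11), any VQE expectation value of $H_{\rm eff}$, increased by $\epsilon_1$, is an upper bound on $E_0$, whether or not the optimizer has converged.

We prove the theorem in four steps, assuming its hypotheses throughout.

### A. Length of the Commutator Expansion

Let $\Theta_S$ project onto $F_S\le2\nu\Lambda$, and write $\|X_S\|_<=\|X_S\Theta_S\|$ and $\zeta_S=\zeta(F_S)$. Let $\mathcal BX_S$ be obtained from $X_S^\flat=X_S-\zeta_SX_S\zeta_S$ by multiplying its entries by $b((F_I-F_J)/\Delta)$. Equation (7) gives

$$X_S+[F,\mathcal DX_S]=\mathcal BX_S+\zeta_SX_S\zeta_S.\tag{12}$$

**Lemma 1.** *There is a constant $c\ge4$, depending only on $b$, such that for Hermitian $X_S$ the four quantities*

$$\|\mathcal BX_S\|,\qquad\|[F,\mathcal DX_S]\|,\qquad\Delta\|\mathcal DX_S\|,\qquad\frac{\Delta}{\sqrt{2\nu\Lambda}}\|F_S^{1/2}\mathcal DX_S\|$$

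*are at most $c\|X_S\|_<$. The operator $\mathcal DX_S$ is anti-Hermitian.*

*Proof.* We omit the subscript $S$. The multiplier in Eq. (7) is real and odd under $I\leftrightarrow J$, which gives the last claim. From $X^\flat=(1-\zeta)X+\zeta X(1-\zeta)$ we get $\|X^\flat\|\le2\|X\|_<$.

The functions $b(x)$ and $(1-b(x))/x$ and their derivatives are square integrable. Each function is therefore of the form $\int\varphi(t)e^{itx}dt$ with $\int|\varphi|\le\beta$, for some $\beta\ge1$. It follows that $\mathcal BX$ and $\Delta\mathcal DX$ are integrals of $e^{itF/\Delta}X^\flat e^{-itF/\Delta}$, with norms at most $2\beta\|X\|_<$. By Eq. (12), $\|[F,\mathcal DX]\|\le4\beta\|X\|_<$.

Put $D=\mathcal DX$. Since $(1-\Theta)D(1-\Theta)=0$,

$$FD=[F,D]\Theta+DF\Theta+F\Theta D(1-\Theta).$$

Hence $\|FD\|\le12\beta\nu\Lambda\|X\|_</\Delta$. The inequality $\|F^{1/2}D\|^2\le\|D\|\,\|FD\|$ completes the proof with $c=4\beta$. ∎

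We take $C_0=128\sqrt2\,c^2$ and set $w=g\sqrt{2\nu\Lambda}$, so that

$$\theta=32c^2\nu w/\Delta.\tag{13}$$

**Lemma 2.** *We have $\|A-V\|_*\le w$ and $\|e^{-\sigma}He^\sigma-H'\|\le\epsilon_1$, where*

$$H'=F+\sum_S\big(\mathcal BA_S+\zeta_SA_S\zeta_S\big).$$

*Proof.* Let $\alpha_r=\sum_{S\ni1}\|A_{r,S}\|_<$. By Eq. (3), $\alpha_1\le w$. Lemma 1 gives $\|\sigma_r\|_*\le c\alpha_r/\Delta$ and $\|[F,\sigma_r]\|_*\le c\alpha_r$. For overlapping $S$ and $T$, Eq. (3) also gives

$$\|[V_S,\sigma_{r,T}]\|\le2\gamma_{|S|}\|F_T^{1/2}\sigma_{r,T}\|\le2\gamma_{|S|}\sqrt{2\nu\Lambda}\;c\|A_{r,T}\|_</\Delta .$$

We may therefore apply Eq. (5) to $[V,\sigma_r]$ as though $\|V\|_*\le w$.

Each of $V$, $[F,\sigma_r]$ and $\sigma_r$ has rank at most $\nu$. Starting from $V$ or $[F,\sigma_r]$, the $j$th further commutator thus contributes at most $2\nu(j+1)$ to the prefactor in Eq. (5).

Assign order one to $V$ and order $r$ to $\sigma_r$, and consider all terms of $e^{-\sigma}He^\sigma$ other than $F+V+[F,\sigma]$. The norms of those of order $r$ sum to at most the coefficient of $z^r$ in

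$$G(z)=wz\sum_{l\ge1}(l+1)x^l+c\,\alpha(z)\sum_{l\ge1}x^l,\qquad\alpha(z)=\sum_{r<\nu}\alpha_rz^r,\qquad x=\frac{2\nu c\,\alpha(z)}\Delta.$$

Take $z_0=1/\theta\ge1$. If $\alpha(z_0)\le2wz_0$, then $x\le1/(8c)$ by Eq. (13), and $G(z_0)\le wz_0$.

The coefficients of $G$ through order $r+1$ involve only $\alpha_1,\dots,\alpha_r$, and they bound $\alpha_2,\dots,\alpha_{r+1}$. Applying the preceding implication to successive partial sums of $\alpha$ proves that $\alpha(z_0)\le2wz_0$, and hence that $G(z_0)\le wz_0$. In particular, the expansion converges absolutely.

We conclude that $\|A-V\|_*\le z_0^{-2}G(z_0)\le w$. The terms of order below $\nu$ sum to $F+A+[F,\sigma]$, which equals $H'$ by Eq. (12). The others have total operator norm at most $Nz_0^{-\nu}G(z_0)\le Nw\theta^{\nu-1}\le\epsilon_1$. ∎

On active states all $\zeta_S$ vanish. Thus $PH'P=H_{\rm eff}$, and Eq. (11) follows.

### B. A Band-Diagonal Lower Bound

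The terms $\zeta_SA_S\zeta_S$ can still transfer large energies, so we bound them below by diagonal operators. Put $\bar\Lambda=4\nu\Lambda$, $\bar f=\min(f,\bar\Lambda)$ and $\bar F=\sum_i\bar f_i$. For $i\in S$, operator monotonicity and concavity of the square root give

$$-V_S\le\gamma_{|S|}f_i^{1/2}\le\gamma_{|S|}\Big(\sqrt{\bar\Lambda}+\frac{f_i-\bar f_i}{2\sqrt{\bar\Lambda}}\Big).$$

Since $g\le\sqrt\Lambda$, the terms containing $f_i-\bar f_i$ sum to at most $F-\bar F$. They commute with $\zeta_S$, so

$$H'\ge H^-:=\bar F+Y,\qquad Y_S=\mathcal BA_S-\Big(\|A_S-V_S\|+\gamma_{|S|}\sqrt{\bar\Lambda}\Big)\zeta_S^2,\tag{14}$$

where $\gamma_s=0$ for $s>2$.

This operator has three useful properties. First, $PH^-P=H_{\rm eff}$. Second, Lemmas 1 and 2 give $\|Y\|_*\le3cw$, so

$$\nu\|Y\|_*\le\Delta/6.\tag{15}$$

Third, each $Y_S$ changes $\bar F$ by at most $\Delta$. Indeed, a nonzero entry of $\mathcal BA_S$ has $|F_I-F_J|\le\Delta$ and $F_I,F_J\le2\nu\Lambda+\Delta\le\bar\Lambda$, where the cap on $f$ has no effect.

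Let $\lambda_0\le\lambda_1\le\cdots$ be the $N$-electron eigenvalues of $H^-$. Let $\lambda'$ be its lowest eigenvalue for $N-1$ electrons, with the same kernels.

**Lemma 3.** $\lambda_0\le\lambda'+\Lambda/4$.

*Proof.* For a normalized $(N-1)$-electron ground state $\phi$,

$$\langle a_p^\dagger\phi|(H^--\lambda')|a_p^\dagger\phi\rangle=\langle\phi|\{a_p,[H^-,a_p^\dagger]\}|\phi\rangle+\langle\phi|a_p^\dagger[H^-,a_p]|\phi\rangle.$$

Sum over $p\le2N$. The part $\bar F$ contributes at most $e_{2N}$ to each anticommutator, and it contributes nonpositively to the last term.

Compress each kernel $y_s$ of $Y$ to antisymmetric states, which does not increase its norm. By Eq. (4), its contribution to the anticommutator is $s$ times the $(s-1)$-body operator with kernel $\langle p|y_s|p\rangle$. These contributions have total norm at most

$$\sum_ss\binom{N-1}{s-1}\|y_s\|\le\nu\|Y\|_*.$$

Also, $\sum_{p\le2N}a_p^\dagger[Y,a_p]=-\sum_S\sum_{i\in S}\varpi_iY_S$, where $\varpi$ projects onto the lowest $2N$ orbitals. This has norm at most $N\|Y\|_*$.

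Finally, $\sum_{p\le2N}\|a_p^\dagger\phi\|^2>N$. The variational principle and Eq. (15) give $\lambda_0-\lambda'\le2e_{2N}+3\nu\|Y\|_*\le\Lambda/4$. ∎

### C. Weight Outside the Active Space

**Lemma 4.** *Let $\Pi$ project onto the $N$-electron eigenstates of $H^-$ with energy at most $\lambda_0+\Lambda/4$. Then $\|(1-P)\Pi\|\le\delta:=\sqrt N\,2^{1-m}$.*

*Proof.* Let $Q_i$ project electron $i$ onto the external orbitals, and define

$$H^0=\bar F+\sum_{S\not\ni1}Y_S,\qquad\mathcal L(X)=H^0X-XH^-.$$

On states in the range of $Q_1$ that are antisymmetric in electrons $2,\dots,N$, we have $H^0\ge\lambda'+\Lambda$. On the range of $\Pi$, Lemma 3 gives $H^-\le\lambda'+\Lambda/2$. Hence, for any $X$ commuting with permutations of $2,\dots,N$,

$$Q_1X\Pi=\int_0^\infty e^{-tH^0}Q_1\mathcal L(X)\Pi\,e^{tH^-}dt,\qquad\|Q_1X\Pi\|\le\frac2\Lambda\|Q_1\mathcal L(X)\Pi\|.$$

Iterating from the identity gives $\|Q_1\Pi\|\le(2/\Lambda)^m\|\mathcal L^m(1)\|$.

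Now write

$$\mathcal L(X)=[\bar F,X]+\sum_{S\not\ni1}[Y_S,X]-\sum_{S\ni1}XY_S.$$

By induction, $\mathcal L^j(1)$ is a sum of operators that each change $\bar F$ by at most $j\Delta$ and act on a cluster containing electron 1, of size at most $(j+1)\nu$.

Bernstein's inequality states that a bounded function with frequencies in $[-\omega,\omega]$ satisfies $\sup|h'|\le\omega\sup|h|$ [21]. Applied to matrix elements of $e^{it\bar F}Xe^{-it\bar F}$, it gives $\|[\bar F,X]\|\le j\Delta\|X\|$ for each such operator $X$. One more application of $\mathcal L$ therefore multiplies the sum of their norms by at most

$$j\Delta+2(j+1)\nu\|Y\|_*\le2(j+1)\Delta.$$

Consequently,

$$\|Q_1\Pi\|\le m!\,(4\Delta/\Lambda)^m=m!/m^m\le2^{1-m}.$$

The claim follows from $1-P\le\sum_iQ_i$ and antisymmetry. ∎

### D. Comparison of the Spectra

*Proof of Theorem 1.* Suppose first that $\lambda_j\le\lambda_0+\Lambda/4$. The lowest determinant gives $\lambda_0\le N(e_N+\|Y\|_*)$, so $\lambda_j\le N\Lambda/3$. The hypotheses also give $\delta\le1/8$.

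Let $\psi$ be a normalized vector in the span of the first $j+1$ eigenvectors of $H^-$. Since $\bar F\ge0$ commutes with $P$, Lemma 4 and Eq. (15) give

$$\langle P\psi|(H^--\lambda_j)|P\psi\rangle\le\tfrac13N\Lambda\delta^2+2N\|Y\|_*\delta\le\epsilon_2\|P\psi\|^2.$$

The projector $P$ is injective on this span. The min–max principle, Eq. (14) and $PH'P=PH^-P$ yield

$$\lambda_j\le E_j(H')\le E_j^{\rm eff}\le\lambda_j+\epsilon_2.$$

By Lemma 2, $|E_j(H')-E_j|\le\epsilon_1$, and Eq. (10) follows for this $j$.

In particular, the case $j=0$ gives $\lambda_0\ge E_0-\epsilon_1-\epsilon_2$. For any level with $E_j\le E_0+\Lambda/8$, we then have $\lambda_j\le E_j+\epsilon_1\le\lambda_0+\Lambda/4$. The argument therefore covers all the stated levels. ∎

## IV. DUCC Benchmarking Using Rigorous Error Bounds

**Table I.** Energy error with $M$ spin orbitals for a fixed system. Logarithmic factors are omitted in the rows for Theorem 2.

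| Method | Rank | Error | Basis for the rate |
|---|---|---|---|
| Bare projection | 2 | $M^{-1}$ | Proof [1] |
| Transcorrelated, non-Hermitian | 3 | $M^{-5/3}$ | Regularity argument [9] |
| R12 wave functions | – | $M^{-7/3}$ | Partial waves [12], with $M\propto l_{\max}^3$ |
| Regularized DUCC | 3 | $M^{-3}$ | Theorem 2 |
| Regularized DUCC | $k$ | $M^{-k}$ | Theorem 2 |
| Regularized DUCC | $O(\log\frac1\epsilon)$ | $\exp(-\mathrm{const}\,M^{2/15})$ | Corollary 1 |

We now pass to the complete-basis limit, in order to compare with the rates in Table I. The system occupies a periodic cube of side $L\ge1$. We use plane waves with $f=1+|\mathbf p|^2/2$, so $M=O(L^3\Lambda^{3/2})$. The periodic Coulomb kernel has Fourier coefficients $\hat v(\mathbf q)=4\pi/(L^3|\mathbf q|^2)$ for $\mathbf q\ne0$, and $\hat v(0)=0$. Hardy's inequality on the cell gives Eq. (3) with $g\le C(N+Z)$. In this section, $E_j$ denotes a complete-basis eigenvalue.

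To make the preprocessing finite, we delete all Fourier components of $V$ with $|\mathbf q|>K_*$ and call the result $H_*$. Equation (3) still holds with $g\le C(N+Z)$, because the remaining coefficients are dominated by the nonnegative numbers $\hat v$ or $Z\hat v$.

The deleted part of $v$ has squared $L^2$ norm $O(1/K_*)$. Sobolev's inequality in one electron coordinate gives $(v-v_*)^2\le CK_*^{-1}f_1^2$, and likewise for the nuclear potential. Thus $\pm(H-H_*)\le C(N+Z)K_*^{-1/2}F$. Since $F\le2H+Ng^2$, the min–max principle gives

$$|E_j(H_*)-E_j|\le C(N+Z)K_*^{-1/2}(2E_j+Ng^2)\tag{16}$$

whenever $K_*$ exceeds a sufficiently large multiple of $(N+Z)^2$.

We construct $H_{\rm eff}$ from $H_*$. It does not change once the parent basis contains all momenta up to $\sqrt{2\Lambda}+\nu K_*$. Letting the parent basis grow, Rayleigh–Ritz convergence extends Eq. (10) to the complete-basis levels of $H_*$ lying less than $\Lambda/8$ above its ground state.

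### A. Number of Qubits

**Corollary 1.** *Let $0<\epsilon\le1$ and $\xi=2(N+Z)/\epsilon$. One can achieve $|E_0^{\rm eff}-E_0|\le\epsilon$ with either of the following choices.*

*(a) $M=O\big(L^3(N+Z)^3\log^{15/2}\xi\big)$ and rank $\nu=O(\log\xi)$.*

*(b) For any fixed $0<\eta\le1$, $M=O\big(L^3(N+Z)^3\xi^\eta\big)$ and rank $\nu=\lceil16/\eta\rceil$. In this case $H_{\rm eff}$ is computed in a number of arithmetic operations polynomial in $L$ and $\xi$.*

*Proof.* Choose $K_*$ polynomial in $\xi$ so that Eq. (16) is at most $\epsilon/2$. Take $m=\lceil\log_2(4N^{3/2}\Lambda/\epsilon)\rceil$, so that $\epsilon_2\le\epsilon/4$.

For (a), take $\nu=m$ and $\Lambda=C_1(N+Z)^2\log^5\xi$. A sufficiently large constant $C_1$ gives $\theta\le1/2$, and hence $\epsilon_1\le\epsilon/4$.

For (b), take $\Lambda=C_1(N+Z)^2\xi^{2\eta/3}$. A sufficiently large $C_1$, depending on $\eta$, gives $\theta\le C_1^{-1/3}\xi^{-\eta/4}$. Since $N\Lambda/\epsilon\le C_1\xi^4$, again $\epsilon_1\le\epsilon/4$. The cost is $B^{O(\nu)}$, with $B$ polynomial in $L$ and $\xi$.

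In both cases $e_{2N}=O(N^{2/3})$, so the remaining hypotheses of Theorem 1 hold. ∎

The rank in (b) is independent of both $N$ and $\epsilon$. In (a), the classical preprocessing is quasi-polynomial.

First quantization also uses a number of qubits logarithmic in the basis size [22], but its kinetic-energy norm grows with the basis. Here $\|H_{\rm eff}\|\le2N\Lambda$ by Eq. (15). In case (a), both the number of orbitals and the operator norm are therefore polylogarithmic in $1/\epsilon$.

### B. Many-Body Rank

Theorem 1 bounds the omitted terms on all states. On low-lying states, the terms of high rank are much smaller.

Fix $k\ge2$ and choose

$$K=\sqrt\Lambda,\qquad\nu=3k+2,\qquad m=\lceil\nu\log_2K\rceil,\qquad K_*=K^{6k}.$$

Let $H^{[k]}$ be $H_{\rm eff}$ with all clusters of more than $k$ electrons removed. Its kernels do not depend on $N$ or on the state, and for fixed $k$ they are computed in a number of operations polynomial in $M$.

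**Theorem 2.** *Fix the cell, the nuclei, $N$, a level $j$ and a rank $k\ge2$. There is a constant $C$ such that, for all sufficiently large $K$, the eigenvalue $E_j^{[k]}$ of the Hermitian $k$-body Hamiltonian $H^{[k]}$ satisfies*

$$|E_j^{[k]}-E_j|\le C\,M^{-k}(\log M)^C.\tag{17}$$

For the proof, $a\lesssim a'$ means $a\le C(\log K)^Ca'$ with $C$ independent of $K$.

An *edge* is a pair of electrons $\{i,j\}$, or a pair $\{i,0\}$ representing the nuclear attraction. An edge $a$ transfers momentum $\mathbf q_a$ with coefficient $\hat V_a(\mathbf q_a)=O(|\mathbf q_a|^{-2})$.

Expand Eq. (8) by linearity into edges, keeping the commutators intact. Each $A_{r,S}$ becomes a linear combination of boundedly many *terms*. The $r$ edges of a term form a connected multigraph on $S$, together with vertex $0$ if it occurs. Between incoming momenta $p=(\mathbf p_i)_{i\in S}$ and outgoing momenta $p'$, the term has matrix element

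$$\sum_{q:\;p'=p+\tau(q)}D(p,q)\prod_{a=1}^r\hat V_a(\mathbf q_a).\tag{18}$$

Here $\tau(q)$ lists the net transfers to the electrons, and the amplitude $D$ contains the denominators. The Appendix proves the following two estimates.

**Lemma 5.** *For $r\ge2$ and active $p,p'$,*

$$|D(p,q)|\lesssim K^{2-2r}\prod_a\min\Big(\frac{|\mathbf q_a|}K,\frac K{|\mathbf q_a|}\Big).$$

*There is a constant $c_1>0$ such that $D=0$ unless some edge is hard, meaning that $|\mathbf q_a|\ge\kappa:=c_1\Delta/K$.*

**Lemma 6.** *A normalized eigenvector $\psi$ of $H_{\rm eff}$ or $H^{[k]}$, with eigenvalue bounded above independently of $K$, satisfies*

$$\|\psi\|_{\mathcal W}:=\sum_p(1+|p|)\,|\psi(p)|\lesssim1,$$

*where the sum runs over the momenta and spins of all $N$ electrons.*

*Proof of Theorem 2.* Our parameters give $\theta\lesssim K^{-1}$. Theorem 1 and Eq. (16) therefore show that $|E_j^{\rm eff}-E_j|\lesssim K^{-3k}$. It remains to estimate the effect of removing clusters with more than $k$ electrons. All their terms have $r\ge2$.

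By Lemma 5, each edge in Eq. (18) carries a weight

$$\omega(\mathbf q)=|\mathbf q|^{-2}\min(|\mathbf q|/K,\;K/|\mathbf q|).$$

Since $|\mathbf q|\ge2\pi/L$, $K/\kappa\lesssim1$ and $\log K_*\lesssim1$, we have

$$\sup_{\mathbf q}\omega\lesssim K^{-1},\qquad\sup_{|\mathbf q|\ge\kappa}\omega\lesssim K^{-2},\qquad\sum_{0<|\mathbf q|\le K_*}\omega\lesssim K.\tag{19}$$

Consider a removed term whose graph has $s\ge k+1$ vertices, counting vertex $0$ if present. It has $h=r-s+1$ independent loops. Split Eq. (18) according to the first hard edge, and choose a spanning tree containing that edge.

Given $p$, $p'$ and the momenta of the $h$ other edges, the tree momenta are determined. We use the first bound in Eq. (19) for $s-2$ tree edges, the second for the hard edge, and the third for the $h$ free sums. The matrix element is thus

$$\lesssim K^{2-2r}\,K^{-(s-2)}\,K^{-2}\,K^{h}=K^{4-3s-h}\le K^{1-3k-h}.$$

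If $h\ge1$, this is at most $K^{-3k}$. If $h=0$, every edge momentum is a signed sum of the differences $\mathbf p_i'-\mathbf p_i$. A hard edge then forces $K\lesssim|p|+|p'|$.

In either case, using $|b|\le1$ and summing over the finitely many terms and clusters,

$$\big|\langle p'|(H_{\rm eff}-H^{[k]})|p\rangle\big|\lesssim K^{-3k}(1+|p|+|p'|).$$

It follows that

$$\big|\langle\psi|(H_{\rm eff}-H^{[k]})|\psi\rangle\big|\lesssim K^{-3k}\|\psi\|_{\mathcal W}^2.\tag{20}$$

Apply Eq. (20) and Lemma 6 to the span of the first $j+1$ eigenvectors of $H_{\rm eff}$. The min–max principle gives $E_j^{[k]}-E_j^{\rm eff}\lesssim K^{-3k}$.

In particular, $E_j^{[k]}$ is bounded above. Lemma 6 then applies to the first $j+1$ eigenvectors of $H^{[k]}$, and the same argument gives $E_j^{\rm eff}-E_j^{[k]}\lesssim K^{-3k}$. Since $M$ is of order $K^3$, Eq. (17) follows. ∎

## V. Conclusion

We have shown that a regularized DUCC expansion is systematically improvable for the Coulomb interaction, even when no gap separates active from external orbitals. In a plane-wave basis, each additional many-body rank gains one power of $1/M$ in the error bound. At the three-body level, the proved rate already exceeds those predicted for transcorrelated and R12 methods. Allowing logarithmic rank makes the active space polylogarithmic in the inverse precision. VQE applied to $H_{\rm eff}$ also gives an upper bound on the parent-basis energy, up to the remainder $\epsilon_1$.

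These results concern the generator in Eqs. (7) and (8), and they do not certify DUCC Hamiltonians built from CCSD amplitudes. We report no numerical calculations. The constants are large, so the bounds do not establish chemical accuracy in the small active spaces of Ref. [5]. The constant in Theorem 2 depends on the system, and we do not claim that its exponent is optimal. The cost of finding a good VQE state is not addressed.

A natural next step is to remove the factor $(N+Z)^3$ from Corollary 1. It arises from adding the interactions of one electron with all the others in absolute value, and so it ignores locality and screening.

## Appendix: Plane-Wave Estimates

### Proof of Lemma 5

The terms generated by Eq. (8) are of two types:

- A single edge is an $A$-term.
- If $X$ is an $A$-term, then $\mathcal DX$ is a $\sigma$-term and $[F,\mathcal DX]$ is an $A$-term.
- If an $A$-term $X$ and a $\sigma$-term $Y$ share an electron, then $[X,Y]$ is an $A$-term.

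For a term on $S$, put $E=F_S(p)$, $E'=F_S(p')$ and

$$\mu=\big[1-b((E'-E)/\Delta)\big]\big[1-\zeta(E)\zeta(E')\big].$$

A single edge has $D=1$. Suppressing the arguments $q$, the other amplitudes are

$$D_{\mathcal DX}=-\frac{\mu D_X}{E'-E},\qquad D_{[F,\mathcal DX]}=-\mu D_X,$$

$$D_{[X,Y]}(p)=D_X(p+\tau_Y)D_Y(p)-D_Y(p+\tau_X)D_X(p).\tag{A1}$$

These rules define smooth functions of real $p$ and $q$.

*Derivative bounds.* Let $\rho=1+(|p|+|p'|)/K$. We claim that every derivative $\partial^d$ of fixed order $d\ge0$ in $(p,q)$ satisfies

$$|\partial^dD|\lesssim K^{-2r-d}\prod_a\Big(1+\frac{|\mathbf q_a|}K\Big)^{-1}\times\begin{cases}K^2\rho&\text{for an }A\text{-term},\\ \rho^{-1}&\text{for a }\sigma\text{-term}.\end{cases}\tag{A2}$$

For a single edge, this follows from $|\mathbf q|\le|p|+|p'|$.

The multipliers satisfy

$$|\partial^d\mu|\lesssim K^{-d},\qquad\Big|\partial^d\frac\mu{E'-E}\Big|\lesssim K^{-2-d}\rho^{-2}.\tag{A3}$$

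For bounded $\rho$, use $K^2/\Delta\lesssim1$, together with the facts that first derivatives of $E,E'$ are $O(K)$ and second derivatives are $O(1)$. For large $\rho$, the support of $\mu$ requires $\min(E,E')\le2\nu K^2$. Then $|E'-E|$ is comparable to $K^2\rho^2$, and $\mu=1-\zeta(\min(E,E'))$. Differentiation gives Eq. (A3) in this region too.

By Leibniz's rule, the operations $X\mapsto\mathcal DX$ and $X\mapsto[F,\mathcal DX]$ preserve Eq. (A2).

In either product in Eq. (A1), every momentum entering or leaving $X$ is an external momentum of the commutator, or else it enters or leaves $Y$. Hence $\rho_X\le C\rho\,\rho_Y$. The factor $\rho_Y^{-1}$ in the bound for $D_Y$ cancels $\rho_Y$, which proves Eq. (A2) by induction.

*Small transfers.* Every term other than a single edge has $D=0$ whenever one of its transfers $\mathbf q_a$ is zero. When $\mathcal D$ or $[F,\mathcal D\,\cdot\,]$ acts on a single edge, this holds because $\mu=0$ at $E'=E$. If $X$ is a single edge, Eq. (A1) reduces to $D_Y(p)-D_Y(p+\tau_X)$, which vanishes when that edge has zero transfer. All other cases follow by induction.

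Now let $p,p'$ be active. For each edge with $|\mathbf q_a|\le K$, apply the fundamental theorem of calculus along $t_a\mathbf q_a$, $0\le t_a\le1$. All boundary terms with some $t_a=0$ vanish, and $\rho$ remains bounded. Equation (A2) gives a factor $|\mathbf q_a|/K$ for each of these edges and at most $K/|\mathbf q_a|$ for each other edge. This is the stated bound.

*Hard edges.* Suppose that all $|\mathbf q_a|<c_1\Delta/K$. All intermediate momenta are then $O(K)$. For sufficiently small $c_1$, each individual edge changes the energy by at most $\Delta/2$, so its factor $\mu$ vanishes. When $r\ge2$, every product in the expansion of $D$ contains such a factor. Hence $D=0$. ∎

### Proof of Lemma 6

For $R\ge1$, uniformly in the lattice momentum $\mathbf p$,

$$\sum_{\mathbf q\ne0}\frac{|\mathbf q|^{-2}}{R^2+|\mathbf p+\mathbf q|^2}\le\frac CR,\qquad\sum_{0<|\mathbf q|\le3K}\frac{|\mathbf q|^{-2}}{1+|\mathbf p+\mathbf q|}\le C\log K.\tag{A4}$$

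Both bounds follow by splitting the sum according to whether $|\mathbf q|\le|\mathbf p+\mathbf q|$ and comparing with radial integrals.

Write the Hamiltonian as $F+W$ on the active space. The entries of the first-order part of $W$ are bounded by those of the edges of $V$, with transfers at most $3K$. By Lemma 5 and Eq. (19), each term of order $r\ge2$ has absolute column sums $\lesssim K^{2-2r}K^r\le1$.

Take $R^2$ at least twice the upper bound on the eigenvalue. For $F(p')\ge R^2$, the eigenvalue equation gives

$$|\psi(p')|\le\frac2{F(p')}\sum_p|W(p',p)|\,|\psi(p)|.\tag{A5}$$

Summing over these $p'$ and using the first bound in Eq. (A4),

$$\sum_{F(p')\ge R^2}|\psi(p')|\le\Big(\frac CR+\frac{C(\log K)^C}{R^2}\Big)\sum_p|\psi(p)|.$$

Choose $R$ to be a sufficiently large power of $\log K$, so that the prefactor is at most $1/2$. The remaining $O(R^{3N})$ coefficients have absolute sum $O(R^{3N/2})$ by the Cauchy–Schwarz inequality. Thus $\sum_p|\psi(p)|\lesssim1$.

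Finally, multiply Eq. (A5) by $1+|p'|$ and sum again, using $(1+|p'|)/F(p')\le C/(1+|p'|)$. The second bound in Eq. (A4) controls the first-order part, and the column sums control the higher orders. The coefficients with $F(p')<R^2$ contribute $O(R)\sum_p|\psi(p)|$. Together these give $\|\psi\|_{\mathcal W}\lesssim1$. ∎
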